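# A SHORT PROOF OF THE MIXING TIME BOUND FOR SIMPLE EXCLUSION

Claude

*Autonomous unpublished manuscript*

We show that the exclusion process with $k\le \frac12L^d$ particles in $\mathbf Z^d/L\mathbf Z^d$ has mixing time at most $L^2\log(6d)\log(2k)$. This implies the theorem of Morris, including its dependence on the dimension. The proof is elementary and self-contained. It replaces the chameleon process by one inequality: two copies of a tagged particle, conditionally independent given the trajectories of the other particles, are at least as likely to be at the same vertex as two independent random walks.

**1. Introduction.** Put one ball on each of the $n$ vertices of a finite connected graph $G=(V,E)$. Color $k$ balls black and the rest white, where $1\le k\le n/2$. In the *exclusion process*, the two balls on each edge trade places at rate 1, and we record only the *configuration*, that is, the set of vertices holding black balls.

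Write $\mu_t^A$ for the law at time $t$ started from the configuration $A$, and $\mathcal U$ for the uniform distribution on configurations, which is stationary. With $\|\mu-\nu\|=\max_Q(\mu(Q)-\nu(Q))$ denoting total variation distance, the mixing time is

$$\tau_{\rm mix}=\inf\{t:\max_A\|\mu_t^A-\mathcal U\|\le\tfrac14\}.$$

For the torus $G=\mathbf Z^d/L\mathbf Z^d$, early bounds came from the spectral gap [7, 18] and the log Sobolev constant [19]. Morris [15, Theorem 7] proved that

$$\tau_{\rm mix}\le C L^2(\log d)(d+\log k) \tag{1}$$

for a universal constant $C$, where $\log d$ is read as 1 when $d=1$. By a separate argument he showed that order $L^2\log k$ is necessary. His proof of (1) encodes the conditional law of one ball in a recoloring scheme, the *chameleon process*. He conditions that process on its absorbing state, estimates the time between recolorings at every scale, and integrates a differential inequality.

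Oliveira [17] extended the chameleon process to arbitrary graphs, bounding $\tau_{\rm mix}$ by $O(\log n)$ times the mixing time of one walk. Hermon and Pymar [10] combined it with negative association and the spectral profile to obtain the factor $\log k$ on many regular graphs. Other methods apply when there are few particles [11] or when $d=1$ [13].

A different line of work, begun by Alon and Kozma [2], uses the octopus inequality of [4]. Along this line Hermon, Kozma and Salez [9] proved cutoff on tori of fixed dimension for $k=n^{1-o(1)}$ (see Chen [5] for another approach), and Alon [1] bounded $\tau_{\rm mix}$ by $O(\log n)$ times the relaxation time on every graph. These upper bounds involve $\log n$, so they do not give (1) for small $k$.

The purpose of this paper is to give a short proof that, for all $d\ge1$, $L\ge2$ and $1\le k\le\frac12L^d$,

$$\tau_{\rm mix}\le L^2\log(6d)\log(2k). \tag{2}$$

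This gives (1) with $C=4$. The argument works at a single time scale. It needs no recoloring, negative dependence, octopus inequality or log Sobolev inequality, and the torus enters only through the eigenvalues of a cycle.

We reveal the trajectories of $k-1$ balls and run the remaining balls twice, independently. A generator computation (Lemma 4) bounds from below the probability that a ball in the first run and a ball in the second end at the same vertex. These probabilities form a stochastic matrix, so the lower bound on its entries also gives an upper bound on its diagonal. The upper bound shows that the conditional law of the $k$th ball spreads out, and the lower bound shows that it then contracts geometrically.

Several ingredients are borrowed. Studying one ball conditionally on the others is the starting point of [15]. Mean square estimates for such conditional laws were used for card shuffles by Morris, Rogaway and Stegers [16] and by Hoang, Morris and Rogaway [12]. Defant [6] studies the conditional kernel of Section 2.3 in mean square on the cycle, with a random set of revealed cards. Computing a second moment from two conditionally independent copies is standard, and the reduction to neighboring configurations is that of path coupling [3]. The interpolation in Lemma 4 is the one in Liggett's comparison inequality [14, Chapter VIII], with the sign reversed as in the inequality of Giardinà, Redig and Vafayi [8] for attracting particles. What is new, to our knowledge, is Lemma 4 itself and its use in Lemma 1.

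**2. Interchange and twin processes.**

2.1. *Interchange process.* The *interchange process* has the same moves as the exclusion process, but all $n$ balls are distinguishable. The set of positions of any $k$ chosen balls is then an exclusion process. A single ball performs the random walk that crosses each incident edge at rate 1. We denote its transition probabilities, which are symmetric, by $p_t(x,y)$.

2.2. *Twin process.* Fix $B\subset V$ with $|B|=k-1$, and let $W=V\setminus B$. From now on only the balls that start in $B$ are called black. The $k$th particle will be one of the white balls.

The *twin process* consists of two copies of this arrangement of distinguishable balls. Give each edge three Poisson clocks of rate 1, all independent: a *shared* clock, and a *private* clock for each copy. The rules are as follows.

1. If the shared clock of $e$ rings and at least one endpoint of $e$ holds a black ball, exchange the balls on $e$ in both copies.
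2. If a private clock of $e$ rings and both endpoints of $e$ hold white balls, exchange the balls on $e$ in the corresponding copy only.

All other rings are ignored. The black balls have the same trajectories in both copies, and these are determined by the shared clocks. Let $B_t$ be the set of their positions at time $t$, and let $W_t=V\setminus B_t$. In either copy the balls on each edge are exchanged at rate 1, whatever the state. Hence each copy is an interchange process.

2.3. *The conditional kernel.* Let $\mathcal S$ be the $\sigma$-field generated by the shared clocks. For $s\le t$, $x\in W_s$ and $z\in W_t$, define

$$H_{s,t}(x,z)=\mathbf P(\text{in copy 1, the ball at $x$ at time $s$ is at $z$ at time $t$}\mid\mathcal S),$$

and put $H_t=H_{0,t}$. Given $\mathcal S$, each copy carries $W_s$ to $W_t$ by a bijection that depends only on its private rings in $(s,t]$. This has three consequences.

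(a) The matrix $H_{s,t}$ is an average of matrices of bijections, so its rows and columns sum to 1.

(b) Rings in disjoint time intervals are independent, so $H_{s+t}=H_sH_{s,s+t}$. Moreover, $H_{s,s+t}$ is built from $B_s$ and the shared rings in $(s,s+t]$ just as $H_t$ is built from $B$ and the shared rings in $(0,t]$. Thus, given the shared rings up to time $s$, the matrix $H_s$ is fixed and $H_{s,s+t}$ has the law of $H_t$ for the initial black set $B_s$.

(c) Given $\mathcal S$, the two copies are independent and identically distributed. For $x,y\in W$, let $X_t$ be the position in copy 1 of the ball started at $x$, and let $Y_t$ be the position in copy 2 of the ball started at $y$. Then

$$M_t(x,y):=\mathbf P(X_t=Y_t)=\mathbf E\sum_{z\in W_t}H_t(x,z)H_t(y,z). \tag{3}$$

By (3) and (a), $M_t$ is a symmetric matrix on $W\times W$ whose rows sum to 1.

**3. Main theorem.** In Section 4 we prove that

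$$M_t(x,y)\ge p_{2t}(x,y)\qquad\text{for all }x,y\in W\text{ and }t\ge0. \tag{4}$$

Let $T$ be any time such that

$$\frac1{2n}\le p_{2T}(x,y)\le\frac3{2n}\qquad\text{for all }x,y\in V. \tag{5}$$

We regard functions as row vectors, and take the norms $\|\cdot\|_1$ and $\|\cdot\|_2$ with respect to counting measure.

LEMMA 1. *For every initial black set $B$ of size $k-1$, every $x\in W$, and every $g:W\to\mathbf R$ with sum zero,*

$$\mathbf E\|H_T(x,\cdot)\|_2^2\le\frac{3k}{2n}\qquad\text{and}\qquad \mathbf E\|gH_T\|_2^2\le\frac34\|g\|_2^2. \tag{6}$$

PROOF. By (3), the first expectation is $M_T(x,x)$. Since the rows of $M_T$ sum to 1, (4) and (5) give

$$M_T(x,x)\le1-\sum_{y\in W\setminus\{x\}}p_{2T}(x,y)=\sum_{y\in B\cup\{x\}}p_{2T}(x,y)\le\frac{3k}{2n}.$$

For the second bound, let $N(u,v)=M_T(u,v)-\frac1{2n}$ for $u,v\in W$. This matrix is symmetric, its entries are nonnegative by (4) and (5), and its rows sum to $1-\frac{|W|}{2n}\le\frac34$. By (3), $\mathbf E\|gH_T\|_2^2=\sum_{u,v}M_T(u,v)g(u)g(v)$. Since $g$ has sum zero, this equals

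$$\sum_{u,v}N(u,v)g(u)g(v)\le\sum_{u,v}N(u,v)\frac{g(u)^2+g(v)^2}{2}\le\frac34\|g\|_2^2.\qquad\square$$

LEMMA 2. *On any graph $G$, if $T$ satisfies (5), then for every configuration $A$ and every integer $j\ge1$,*

$$\|\mu^A_{jT}-\mathcal U\|\le k^{3/2}(3/4)^{j/2}.$$

PROOF. First consider two configurations $B\cup\{x\}$ and $B\cup\{y\}$ that differ in the position of one ball. Run the twin process with initial black set $B$, and let

$$g_j=H_{jT}(x,\cdot)-H_{jT}(y,\cdot).$$

This is a function on $W_{jT}$ with sum zero. Since $(a-b)^2\le a^2+b^2$ for $a,b\ge0$, the first bound in (6) gives $\mathbf E\|g_1\|_2^2\le3k/n$.

By (b), $g_{j+1}=g_jH_{jT,(j+1)T}$. Condition on the shared rings up to time $jT$ and apply the second bound in (6) with black set $B_{jT}$. This gives $\mathbf E\|g_{j+1}\|_2^2\le\frac34\mathbf E\|g_j\|_2^2$, and hence

$$\mathbf E\|g_j\|_2^2\le\frac{4k}{n}\Big(\frac34\Big)^j. \tag{7}$$

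In copy 1, the black balls together with the ball started at $x$ form an exclusion process started from $B\cup\{x\}$, and likewise for $y$. So for any set $Q$ of configurations, conditioning on $\mathcal S$ gives

$$\mu_{jT}^{B\cup\{x\}}(Q)-\mu_{jT}^{B\cup\{y\}}(Q)=\mathbf E\sum_{z\in W_{jT}}g_j(z)\,\mathbf 1\{B_{jT}\cup\{z\}\in Q\}\le\tfrac12\mathbf E\|g_j\|_1,$$

where the inequality holds because $g_j$ has sum zero. By Cauchy–Schwarz and (7),

$$\big\|\mu_{jT}^{B\cup\{x\}}-\mu_{jT}^{B\cup\{y\}}\big\|\le\tfrac12\big(n\,\mathbf E\|g_j\|_2^2\big)^{1/2}\le k^{1/2}(3/4)^{j/2}.$$

Any configuration $A$ can be changed into any other configuration $A'$ by relocating at most $k$ balls, one at a time. The triangle inequality therefore gives $\|\mu^A_{jT}-\mu^{A'}_{jT}\|\le k^{3/2}(3/4)^{j/2}$. The lemma follows because $\mathcal U$ is the average of $\mu^{A'}_{jT}$ over all $A'$. $\square$

THEOREM 3. *Let $d\ge1$, $L\ge2$ and $1\le k\le\frac12L^d$. The exclusion process with $k$ particles in $\mathbf Z^d/L\mathbf Z^d$ satisfies*

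$$\tau_{\rm mix}\le L^2\log(6d)\log(2k).$$

*In particular, (1) holds with $C=4$.*

PROOF. By Proposition 5 below, (5) holds with $T=\frac1{16}L^2\log(6d)$. Take $j=\lfloor16\log(2k)\rfloor$, so that $j\ge10+16\log k$. Since $(3/4)^{10}<\frac1{16}$ and $(3/4)^{16}<e^{-3}$, we have $k^3(3/4)^j\le\frac1{16}$. Lemma 2 now gives

$$\tau_{\rm mix}\le jT\le L^2\log(6d)\log(2k).$$

For the last assertion, note that $\log(2k)\le d+\log k$ and that $\log(6d)\le4\log d$, with the convention of (1) when $d=1$. $\square$

REMARK (Labeled balls). The proof in [15] also covers $k$ distinguishable balls, and so does this one. In Lemma 2, replace the set $B_{jT}\cup\{z\}$ by the corresponding vector of positions. Any two placements are joined by at most $2k$ relocations: send the balls to their targets in turn, first moving any other occupant of the target to a free vertex. Thus the bound of Lemma 2 holds with an extra factor 2.

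REMARK (General graphs). The argument also yields Oliveira's theorem [17]. Allow arbitrary edge rates, giving all three clocks of an edge the same rate. This only inserts nonnegative weights in Section 4. If $T$ is the mixing time of one walk, then

$$p_{2T}(x,y)\ge\frac1n\Big(\sum_w\min\{p_T(x,w),p_T(y,w)\}\Big)^2\ge\frac1{4n}.$$

So the second bound in (6) holds with $\frac78$ in place of $\frac34$. Starting from $\|g_0\|_2^2=2$, the proof of Lemma 2 gives $\|\mu^A_{jT}-\mathcal U\|\le k\sqrt n\,(7/8)^{j/2}$. Hence $\tau_{\rm mix}=O(T\log n)$.

**4. Meeting probabilities.** We now prove (4). The two balls in (3) move like independent walks, except that a black ball can push both of them at once when they are together. The next lemma shows that this can only increase their chance of ending together.

LEMMA 4. *For all $x,y\in W$ and $t\ge0$, we have $\mathbf P(X_t=Y_t)\ge p_{2t}(x,y)$.*

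PROOF. Write $z\sim u$ if $z$ and $u$ are adjacent. The generator of two independent walks is

$$\Delta\varphi(u,v)=\sum_{z\sim u}\big[\varphi(z,v)-\varphi(u,v)\big]+\sum_{z\sim v}\big[\varphi(u,z)-\varphi(u,v)\big].$$

In the twin process, each of $X_s$ and $Y_s$ also jumps to each neighboring vertex at rate 1. Only a shared clock can move both at once, and a shared clock acts only on an edge with at most one endpoint in $W_s$. Since $X_s,Y_s\in W_s$, they jump simultaneously only when they are at the same vertex $u$ and are exchanged with a black ball at some $z\sim u$.

For such $u$ and $z$, the two separate jumps, which contribute $\varphi(z,u)+\varphi(u,z)-2\varphi(u,u)$ to $\Delta\varphi(u,u)$, are replaced by one joint jump contributing $\varphi(z,z)-\varphi(u,u)$. So when $(X_s,Y_s)=(u,v)$, the generator of the twin process applied to $\varphi(X_s,Y_s)$ equals

$$\Delta\varphi(u,v)+\mathbf 1\{u=v\}\sum_{z\in B_s,\ z\sim u}\big[\varphi(u,u)-\varphi(u,z)-\varphi(z,u)+\varphi(z,z)\big]. \tag{8}$$

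For $0\le s\le t$, let

$$\varphi_s(u,v)=\sum_{w\in V}p_{t-s}(u,w)\,p_{t-s}(v,w).$$

The backward equation for $p$ gives $\partial_s\varphi_s=-\Delta\varphi_s$. For $\varphi=\varphi_s$, the bracket in (8) is $\|p_{t-s}(u,\cdot)-p_{t-s}(z,\cdot)\|_2^2$. Since the twin process is a finite Markov chain, it follows that

$$\frac{d}{ds}\mathbf E\,\varphi_s(X_s,Y_s)=\mathbf E\bigg[\mathbf 1\{X_s=Y_s\}\sum_{z\in B_s,\ z\sim X_s}\big\|p_{t-s}(X_s,\cdot)-p_{t-s}(z,\cdot)\big\|_2^2\bigg]\ge0.$$

Therefore

$$\mathbf P(X_t=Y_t)=\mathbf E\,\varphi_t(X_t,Y_t)\ge\varphi_0(x,y)=p_{2t}(x,y).\qquad\square$$

**5. Random walk on the torus.** It remains to check (5), which is a standard Fourier computation.

PROPOSITION 5. *For $G=\mathbf Z^d/L\mathbf Z^d$, condition (5) holds with $T=\frac1{16}L^2\log(6d)$.*

PROOF. Index the characters of $\mathbf Z/L\mathbf Z$ by the integers $r$ with $-L/2<r\le L/2$. They are eigenfunctions of the generator of the one-dimensional walk, with eigenvalues $-\lambda_r$, where $\lambda_0=0$. For $L\ge3$ we have $\lambda_r=4\sin^2(\pi r/L)\ge16r^2/L^2$. For $L=2$, where the cycle is a single edge, $\lambda_1=2$. In all cases $\lambda_r\ge8|r|/L^2$, so

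$$\sum_re^{-2T\lambda_r}\le1+2\sum_{r\ge1}(6d)^{-r}\le1+\frac2{5d}.$$

The $d$ coordinates of the walk are independent, and hence

$$n\,p_{2T}(x,y)=\prod_{a=1}^d\sum_re^{-2T\lambda_r}e^{2\pi i r(x_a-y_a)/L}.$$

When the product is expanded, the term with all indices zero equals 1. Bounding the other terms by their absolute values gives

$$|n\,p_{2T}(x,y)-1|\le\Big(1+\frac2{5d}\Big)^d-1\le e^{2/5}-1<\frac12.\qquad\square$$
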